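\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in,centering]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}

\title[Magnetic spectral decimation by completing squares]{Spectral decimation by completing squares: A short proof for the magnetic Laplacian on the Sierpinski gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Guo described the spectrum, with multiplicities, of the magnetic Laplacian on the Sierpinski gasket graphs with flux $\alpha$ through the upright triangles and flux $\beta$ through the downright triangles. We give a short, self-contained proof. After the rotation of each triangle is diagonalized, a decimation step amounts to completing three squares, and the singular values of the spectral parameter are handled by a rank count. The argument also shows that some of the multiplicities which Chen and Guo assign to these singular values are incorrect. We give counterexamples, and prove corrected formulas valid for all fluxes and all levels.
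\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

The energy levels of an electron on the square lattice, plotted against a uniform magnetic field, form Hofstadter's butterfly \cite{Hof}. Its counterpart on the Sierpinski gasket was studied by physicists in the 1980s \cite{RT,DABK,Alex,Ghez}; see the survey \cite{Bel}. In particular, Alexander \cite{Alex} found that removing the finest generation of vertices reproduces the eigenvalue problem, with a new energy and two new fluxes. This is called \textbf{spectral decimation}. At zero field the spectrum was determined rigorously by Fukushima and Shima \cite{FS}, and a general theory was developed in \cite{MT,Baj}.

The treatment of arbitrary fluxes is due to Chen and Guo \cite[Theorems 1 and 2]{CG}, and theirs is the only proof we know. It computes a Schur complement by a diagrammatic expansion, divides the fluxes into four regimes, and obtains the eigenprojectors as limits of resolvents through a five-case extension of \cite{Baj}. Most of this work concerns the \textbf{exceptional values}, at which the decimation is singular.

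\textbf{Our aim} is to replace that analysis with a single identity, Lemma \ref{lem:block}. It splits the quadratic form of the Laplacian into three terms, each with scalar coefficients. In each term the variable to be eliminated is either removed by completing a square, or is absent, or is a Lagrange multiplier. We work at one fixed value of the spectral parameter throughout, and need no resolvents, no limits, and no prior knowledge of the zero-field spectrum.

Several ingredients are borrowed. The decimation map and the functions describing it come from \cite{Alex,CG}. Renormalizing the quadratic form of a cell, with one coordinate for each symmetry type and with the value $\infty$ allowed, is the viewpoint of Sabot \cite{Sab1,Sab2}. He treats real symmetric forms, and for the gasket obtains a map of $\mathbb{P}^1\times\mathbb{P}^1$. We use an elementary magnetic version with three coordinates. Counting localized eigenfunctions by comparing unknowns with constraints is familiar from the zero-field case \cite{FS}. None of the results of these papers is assumed.

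\subsection{The gasket and its magnetic Laplacian}

We write $e(t)=e^{2\pi it}$ and $c(t)=\cos(2\pi t)$. The sign $\equiv$ denotes congruence modulo $1$, and $[P]$ is $1$ if the statement $P$ holds and $0$ otherwise.

Consider the triangular lattice spanned by $v_1=(1,0)$ and $v_2=(\frac12,\frac{\sqrt3}2)$. Let $G_0$ be the triangle with vertices $0,v_1,v_2$, and put
\[
G_{N+1}=G_N\cup(G_N+2^Nv_1)\cup(G_N+2^Nv_2).
\]
Then $G_N$ is an edge-disjoint union of $3^N$ upright unit triangles, its \textbf{cells}. Its vertex set $V_N$ has $\dim_N=\frac{3^{N+1}+3}2$ elements.

A \textbf{connection} assigns unit complex numbers $\omega_{xy}=\overline{\omega_{yx}}$ to the oriented edges of the lattice. It has \textbf{fluxes} $(\alpha,\beta)\in(\R/\mathbb{Z})^2$ if its counterclockwise product is $e(\alpha)$ around each upright unit triangle and $e(\beta)$ around each downright one. As in \cite[Figure 3]{CG}, this includes the triangles inside the holes of $G_N$. Since the plane is simply connected, such a connection exists and is unique up to a gauge transformation $\omega_{xy}\mapsto\psi(x)\omega_{xy}\overline{\psi(y)}$, $|\psi|=1$. The \textbf{magnetic Laplacian} is
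\[
(\cL_N^{(\alpha,\beta)}f)(x)=f(x)-\frac1{\deg x}\sum_{y\sim x}\omega_{xy}f(y),\qquad f\in\C^{V_N},
\]
with degrees and neighbors taken in $G_N$. It is self-adjoint for the degree measure. We denote by $m_N(\alpha,\beta,\lambda)\ge0$ the multiplicity of $\lambda\in\R$ in its spectrum $\sigma(\cL_N^{(\alpha,\beta)})$.

\subsection{The magnetic spectrum}

The first result is \cite[Theorem 1]{CG}, together with the zero-field case. Put $M_n^+=\frac{3^n+3}2$ and $M_n^-=\frac{3^n-1}2$ for $n\ge0$, and $M_n^\pm=0$ for $n<0$. Let
\begin{align*}
R_{0,0}(\lambda)&=\lambda(5-4\lambda), & R_{\frac12,\frac12}(\lambda)&=R_{0,0}(2-\lambda),\\
R_{\frac12,0}(\lambda)&=-4\lambda^2+9\lambda-3, & R_{0,\frac12}(\lambda)&=R_{\frac12,0}(2-\lambda).
\end{align*}

\begin{theorem}\label{thm:1}
For $N\ge1$ and $\alpha,\beta\in\{0,\frac12\}$, the eigenvalues of $\cL_N^{(\alpha,\beta)}$ are those in the column headed $(\alpha,\beta)$ below. Negative powers denote preimages, and $k=0,1,2,\dots$.
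\begin{center}
\upshape\renewcommand{\arraystretch}{1.5}
\begin{tabular}[t]{|c|c|c|}
\hline
$(0,0)$ & $(\frac12,\frac12)$ & Multiplicity\\ \hline
$0$ & $2$ & $1$\\
$\frac32$ & $\frac12$ & $M^+_N$\\
$\frac34$ & $\frac54$ & $M^+_{N-1}$\\
$\frac54$ & $\frac34$ & $M^-_{N-1}$\\ \hline
\multicolumn{2}{|c|}{$R_{\alpha,\beta}^{-1}R_{0,0}^{-k}(\frac34)$} & $M^+_{N-k-2}$\\
\multicolumn{2}{|c|}{$R_{\alpha,\beta}^{-1}R_{0,0}^{-k}(\frac54)$} & $M^-_{N-k-2}$\\ \hline
\end{tabular}
\qquad
\begin{tabular}[t]{|c|c|c|}
\hline
\quad$(\frac12,0)$\quad\null & $(0,\frac12)$ & Multiplicity\\ \hline
$1$ & $1$ & $1$\\
$\frac12$ & $\frac32$ & $M^+_N$\\
$\frac74$ & $\frac14$ & $M^+_{N-1}$\\
$\frac54$ & $\frac34$ & $M^-_{N-1}$\\ \hline
\multicolumn{2}{|c|}{$R_{\alpha,\beta}^{-1}(\frac54)$} & $M^+_{N-2}$\\
\multicolumn{2}{|c|}{$R_{\alpha,\beta}^{-1}(\frac34)$} & $M^-_{N-2}$\\
\multicolumn{2}{|c|}{$R_{\alpha,\beta}^{-1}R_{\frac12,\frac12}^{-1}R_{0,0}^{-k}(\frac34)$} & $M^+_{N-k-3}$\\
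\multicolumn{2}{|c|}{$R_{\alpha,\beta}^{-1}R_{\frac12,\frac12}^{-1}R_{0,0}^{-k}(\frac54)$} & $M^-_{N-k-3}$\\ \hline
\end{tabular}
\end{center}
\end{theorem}

For the other fluxes we need the functions of $(\alpha,\beta,\lambda)$ introduced in \cite{CG}. In terms of the variable $z=4(1-\lambda)$, which we use throughout, they are
\begin{align*}
A&=z^2-1+z\,c(\alpha)+c(\alpha+\beta),\\
64\,\cD&=z^3-3z-2c(\beta),\\
16\,\Psi&=z^2-1+z\bigl(2e(-\alpha)+e(-2\alpha-\beta)\bigr)+e(-2\alpha)+2e(-\alpha-\beta).
\end{align*}
The value $\lambda$ is \textbf{exceptional} if $\cD\Psi=0$. When $\Psi=|\Psi|e(\theta)\ne0$, the decimation map is
\[
\mathcal{U}(\alpha,\beta,\lambda)=(\alpha_\downarrow,\beta_\downarrow,R)
=\Bigl(3\alpha+\beta+3\theta,\ \alpha+3\beta-3\theta,\ 1+\frac{A-16z\cD}{16|\Psi|}\Bigr).
\]

\begin{theorem}\label{thm:2}
Let $N\ge1$, and let at least one of $\alpha,\beta$ lie outside $\{0,\frac12\}$. Then $\sigma(\cL_N^{(\alpha,\beta)})=S_1\sqcup S_2\sqcup S_3$, where
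\begin{align*}
S_1&=\bigl\{\lambda\in\R:\ \cD\Psi\ne0,\ R\in\sigma(\cL_{N-1}^{(\alpha_\downarrow,\beta_\downarrow)})\bigr\},\\
S_2&=\{\lambda\in\R:\ \cD=0,\ m_N(\alpha,\beta,\lambda)>0\},
\end{align*}
and $S_3$ is $\{\frac32\}$ if $\alpha=0$, is $\{\frac12\}$ if $\alpha=\frac12$, and is empty otherwise. The multiplicity is $m_{N-1}(\alpha_\downarrow,\beta_\downarrow,R)$ on $S_1$ and $\frac{3^N+3}2$ on $S_3$. On $S_2$ it is given by Theorem \ref{thm:3}.
\end{theorem}

Apart from its last sentence, this is \cite[Theorem 2]{CG}. That sentence has to be changed, because the multiplicities given in \cite{CG} at the zeros of $\cD$ are not always correct. For instance, $m_N(\frac14,\frac14,1)=\frac{3^{N-2}+1}2$ for all $N\ge2$, while the formulas there allow only $0$ and $\frac{3^{N-1}+3}2$. We compare the two answers in \S\ref{sec:compare}.

\subsection{Multiplicities of the exceptional values}

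For $k=0,1,2$ put $t_k=\frac{\beta+k}3$ and
\begin{equation}\label{eq:s}
s_k=\frac z2-\frac{2+2c(\alpha+t_k)}{z-2c(t_k)}.
\end{equation}
If the denominator vanishes, we set $s_k=\frac z2$ when the numerator vanishes too, and $s_k=\infty$ when it does not. Also put
\[
\delta=\bigl[\,3\alpha+\beta\equiv\tfrac12\ \text{ and }\ \lambda=1+\tfrac12c(\alpha)\,\bigr].
\]
To any triple $s\in(\R\cup\{\infty\})^3$ and any flux $\gamma$, Definition \ref{def:nu} attaches a Hermitian form on $G_n$. Its nullity is denoted by $\nu_n(\gamma;s)$, and is evaluated in Proposition \ref{prop:rules}.

\begin{theorem}\label{thm:3}
Let $N\ge1$, let $\alpha,\beta,\lambda$ be arbitrary, and let $s$ be the triple \eqref{eq:s}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\lambda$ is a double zero of $\cD$ and $\delta=0$, then
\[
m_1(\alpha,\beta,\lambda)=[c(\alpha+\beta)=-\tfrac14],\qquad
m_N(\alpha,\beta,\lambda)=\frac{3^{N-1}-3}2+[4\alpha\equiv0]\quad(N\ge2).
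\]
\item In all other cases $s$ has at most one infinite entry, and
\[
m_N(\alpha,\beta,\lambda)=\delta\,3^{N-1}+\nu_{N-1}(4\alpha+4\beta;s).
\]
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:rules}
For arbitrary $\gamma$ and $s$ the following rules hold.
\begin{enumerate}[label=\textup{(N\arabic*)}]
\item\label{N1} Cyclic permutations of $s$ preserve $\nu_n(\gamma;s)$, and $\nu_0(\gamma;s)=\#\{k:s_k=0\}$.
\item\label{N2} If $s_k=p-2r\,c(\vartheta+\frac k3)$ for $k=0,1,2$, with $p,r,\vartheta\in\R$, then
\[
\nu_n(\gamma;s)=\begin{cases}
m_n\bigl(3\vartheta,\ \gamma-3\vartheta,\ 1-\frac p{2r}\bigr)&\text{if }r\ne0,\\
[p=0]\dim_n&\text{if }r=0.
\end{cases}
\]
\item\label{N3} If $n\ge1$ and $s=(\infty,s_1,s_2)$ with $s_1,s_2\in\R$, then
\[
\nu_n(\gamma;s)=\nu_{n-1}(4\gamma;s')+3^{n-1}\bigl[\gamma\equiv\tfrac12\text{ and }s_1+s_2=0\bigr],
\]
where, with $u_k=\frac{\gamma+k}3$, we set $s_k'=\infty$ if $u_k\equiv\frac12$, and otherwise
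\[
s'_k=\frac{s_1\bigl(1-c(u_k-\frac13)\bigr)+s_2\bigl(1-c(u_k-\frac23)\bigr)}{1+c(u_k)}.
\]
\end{enumerate}
\end{proposition}

Rule \ref{N2} covers every real triple: take $p=\frac13\sum_ks_k$ and $re(\vartheta)=-\frac13\sum_ks_ke(-\frac k3)$. Rule \ref{N3} produces a real triple after at most two applications, since $s'$ has an infinite entry only if $\gamma\equiv\frac12$, and then $4\gamma\equiv0$. So every multiplicity is either given explicitly or reduced to a single multiplicity at a lower level.

\subsubsection*{Organization of the paper}
The forms behind $\nu_n$ are introduced in \S\ref{sec:forms} and decimated in \S\ref{sec:ss}. In \S\ref{sec:solution} we read off the three theorems and compare them with \cite{CG}.

\section{Mechanics of cell forms}\label{sec:forms}

Inner products and norms are the standard unweighted ones. The \textbf{nullity} of a Hermitian form is the dimension of the kernel of its matrix. It is additive over direct sums, and is unchanged by invertible linear substitutions.

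\subsection{Diagonalizing a cell}

Fix a connection with fluxes $(\alpha,\beta)$. For a cell $T$ of $G_n$ with vertices $x_0,x_1,x_2$ in counterclockwise order, define a unitary operator on $\C^T$ by
\[
(U_Tf)(x_j)=\omega_{x_jx_{j+1}}f(x_{j+1}),\qquad j\in\mathbb{Z}/3\mathbb{Z}.
\]
Then $U_T^3=e(\alpha)$. For each of the three solutions $t$ of $3t\equiv\alpha$, the equation $U_T\chi=e(t)\chi$ has a unit solution $\chi_{T,t}$, whose entries all have modulus $1/\sqrt3$. These three vectors form an orthonormal basis. Define
\[
Q_t:\C^{V_n}\to\C^{\{\text{cells}\}},\qquad(Q_tf)(T)=\langle\chi_{T,t},f|_T\rangle.
\]
Each edge lies in one cell, and each vertex $x$ lies in $\frac12\deg x$ cells. Therefore
\begin{equation}\label{eq:lap}
\bigl\langle f,\deg\cdot(\cL_n^{(\alpha,\beta)}-\lambda)f\bigr\rangle
=\sum_T\bigl\langle f|_T,(\tfrac z2-U_T-U_T^{-1})f|_T\bigr\rangle
=\sum_{3t\equiv\alpha}\bigl(\tfrac z2-2c(t)\bigr)\|Q_tf\|^2.
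\end{equation}
This form has nullity $m_n(\alpha,\beta,\lambda)$. We now allow its three coefficients to be arbitrary, and treat an infinite coefficient as a constraint.

\begin{definition}\label{def:nu}
Let $3t\equiv\alpha$ and $\gamma=\alpha+\beta$. For $s\in(\R\cup\{\infty\})^3$, let $\nu_n(\gamma;s)$ be the nullity of the \textbf{cell form}
\[
H_s(f)=\sum_{k:\,s_k\ne\infty}s_k\|Q_{t+k/3}f\|^2
\qquad\text{on the space}\qquad
K_s=\bigcap_{k:\,s_k=\infty}\ker Q_{t+k/3}\subseteq\C^{V_n}.
\]
\end{definition}

To see that only $\gamma$ matters, multiply $\omega$ by $e(-t)$ on every lattice edge, oriented counterclockwise around its upright triangle. This \textbf{twist} changes the fluxes to $(\alpha-3t,\beta+3t)\equiv(0,\gamma)$. It replaces $U_T$ by $e(-t)U_T$, so it merely renames $Q_{t+k/3}$ as $Q_{k/3}$. All connections with fluxes $(0,\gamma)$ are gauge equivalent, so $\nu_n(\gamma;s)$ is well defined.

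\begin{proof}[Proof of \ref{N1} and \ref{N2}]
Replacing $t$ by $t+\frac13$ permutes $s$ cyclically. For $n=0$ the three numbers $Q_{t+k/3}f$ are coordinates on $\C^{V_0}$. This gives \ref{N1}. For \ref{N2}, take fluxes $(3\vartheta,\gamma-3\vartheta)$ and $t=\vartheta$. If $r\ne0$, then $H_s$ is $r$ times the form \eqref{eq:lap} with $\frac z2=\frac pr$. If $r=0$, then $H_s(f)=p\sum_T\|f|_T\|^2$.
\end{proof}

\subsection{Constraints and multipliers}

\begin{lemma}\label{lem:K}
If $s$ has exactly one infinite entry, then $K_s$ has codimension $3^n$. If it has exactly two, then $\dim K_s=[n=0\text{ or }\gamma\equiv0]$.
\end{lemma}

\begin{proof}
The top vertex of a cell belongs only to that cell and possibly to a higher one. Order the cells by height. The columns of $Q_t$ indexed by their top vertices then form a triangular matrix with nonzero diagonal, so each $Q_t$ is onto.

With two infinite entries, twist so that the finite entry corresponds to the eigenvalue $1$ of $U_T$. The fluxes are now $(0,\gamma)$, and $K_s$ consists of the functions with $f(x)=\omega_{xy}f(y)$ on every edge. Such a function is determined by its value at one vertex. If $n=0$ or $\gamma\equiv0$, then $\omega=1$ on $G_n$ in some gauge, and the constants qualify. Otherwise $f$ vanishes on a downright unit triangle of $G_n$, and hence everywhere.
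\end{proof}

The next lemma is a standard fact about bordered matrices; compare \cite{CC}.

\begin{lemma}\label{lem:border}
Let $B:X\to Y$ be a linear map of finite-dimensional inner product spaces, and $h$ a Hermitian form on $X$. The nullity of $h(f)+2\re\langle Bf,g\rangle$ on $X\oplus Y$ equals the nullity of $h|_{\ker B}$ plus $\dim Y-\operatorname{rank}B$.
\end{lemma}

\begin{proof}
Write $h(f)=\langle f,Hf\rangle$. The kernel is given by $Bf=0$ and $Hf+B^*g=0$. For $f\in\ker B$, the second equation is solvable exactly when $Hf\perp\ker B$. It then determines $g$ up to $\ker B^*$.
\end{proof}

\section{Self-similarity of the cell forms}\label{sec:ss}

\subsection{The block identity}

Let $N\ge1$. The graph $G_N$ is a union of $3^{N-1}$ translates of $G_1$, which we call \textbf{blocks}. After rescaling by $\frac12$, their corners are the vertices of $G_{N-1}$, and the blocks correspond to its cells. Give each edge of the doubled lattice the product of $\omega$ along its two halves. A triangle of side $2$ consists of three unit triangles of its own orientation and one of the other. Hence this coarse connection has fluxes $(3\alpha+\beta,\alpha+3\beta)$, whose sum is $4\gamma$. Let $U_\Lambda$, $\chi_{\Lambda,u}$ and $Q'_u$ be the objects of \S\ref{sec:forms} for the coarse connection, where $\Lambda$ is a block and $3u\equiv3\alpha+\beta$.

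Let $\varphi\in\C^{V_N}$, and let $f\in\C^{V_{N-1}}$ be its restriction to the corners. In a block $\Lambda$ with counterclockwise corners $a_0,a_1,a_2$, let $b_j$ be the midpoint of $a_ja_{j+1}$. We record the midpoint values as a function on the corners, $g_\Lambda(a_j)=\omega_{a_jb_j}\varphi(b_j)$, and set
\[
f_u=Q'_uf,\qquad g_u=\bigl(\langle\chi_{\Lambda,u},g_\Lambda\rangle\bigr)_\Lambda.
\]
No midpoint is shared by two blocks. Thus $f$ and the three vectors $g_u\in\C^{3^{N-1}}$ are free coordinates for $\varphi$.

\begin{lemma}[Block identity]\label{lem:block}
If $3t\equiv\alpha$, then
\[
\|Q_t\varphi\|^2=\frac13\sum_{3u\equiv3\alpha+\beta}\bigl\|f_u+\bigl(e(-t)+e(t-u)\bigr)g_u\bigr\|^2.
\]
\end{lemma}

\begin{proof}
The cell $T$ of $\Lambda$ at $a_j$ has counterclockwise vertices $a_j,b_j,b_{j-1}$. Hence
\[
(U_T\varphi)(a_j)=g_\Lambda(a_j),\qquad
(U_T^{-1}\varphi)(a_j)=\omega_{a_jb_{j-1}}\omega_{b_{j-1}a_{j-1}}g_\Lambda(a_{j-1})=(U_\Lambda^{-1}g_\Lambda)(a_j).
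\]
The orthogonal projection onto $\chi_{T,t}$ is $\frac13\bigl(1+e(-t)U_T+e(t)U_T^{-1}\bigr)$. Apply it to $\varphi|_T$ and evaluate at $a_j$. Since $|\chi_{T,t}(a_j)|^2=\frac13$, we get
\[
|(Q_t\varphi)(T)|^2=\tfrac13\bigl|\bigl(f+e(-t)g_\Lambda+e(t)U_\Lambda^{-1}g_\Lambda\bigr)(a_j)\bigr|^2.
\]
Sum over $j$, expand in the eigenbasis of $U_\Lambda$, and sum over $\Lambda$.
\end{proof}

\subsection{Decimation of the Laplacian}

In this subsection $s$ is the triple \eqref{eq:s}. Put
\[
u_k=\alpha+t_k,\qquad w_k=1+e(-u_k),\qquad d_k=z-2c(t_k).
\]
The $u_k$ are the three solutions of $3u\equiv3\alpha+\beta$, and $s_k=\frac z2-|w_k|^2/d_k$ when $d_k\ne0$. The triple angle formula gives $d_0d_1d_2=64\cD$. We abbreviate $f_{u_k},g_{u_k}$ to $f_k,g_k$, and form $H_s$ and $K_s$ on $G_{N-1}$ with the coarse connection and $t=u_0$.

\begin{proposition}\label{prop:dec}
Let $\ell$ be the number of infinite entries of $s$. Then $\cD$ vanishes at $\lambda$ to order $\delta+\ell$, and
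\begin{equation}\label{eq:dec}
m_N(\alpha,\beta,\lambda)=\nu_{N-1}(4\gamma;s)+(\delta+\ell)\,3^{N-1}-\operatorname{codim}K_s.
\end{equation}
\end{proposition}

\begin{proof}
Insert Lemma \ref{lem:block} into \eqref{eq:lap} and expand. In the sum over $t$, the terms in $e(\pm t)$ and $e(\pm2t)$ cancel, while $e(\pm3t)=e(\pm\alpha)$. The form becomes
\begin{equation}\label{eq:three}
\sum_{k=0}^2\Bigl(\frac z2\|f_k\|^2-2\re\langle f_k,w_kg_k\rangle+d_k\|g_k\|^2\Bigr).
\end{equation}
There are three possibilities for the $k$th term.
\begin{itemize}
\item If $d_k\ne0$, it equals $s_k\|f_k\|^2+d_k\|g_k-\overline{w_k}f_k/d_k\|^2$. After a shift of $g_k$, the second square splits off and has nullity $0$.
\item If $d_k=w_k=0$, it equals $s_k\|f_k\|^2$, and the absent variable $g_k$ contributes $3^{N-1}$ to the nullity. This case means $u_k\equiv\frac12$ and $z=-2c(\alpha)$, so it occurs for exactly $\delta$ indices.
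\item If $d_k=0\ne w_k$, then $s_k=\infty$, and $g_k$ appears only in the cross term.
\end{itemize}
So exactly $\delta+\ell$ of the factors $d_k$ vanish. Remove the variables $g_k$ of the first two kinds, and apply Lemma \ref{lem:border} with $Bf=(-\overline{w_k}f_k)_{k:\,s_k=\infty}$. Here $\dim Y=\ell\,3^{N-1}$ and $\ker B=K_s$, and the form on $\ker B$ is $H_s$.
\end{proof}

Away from the zeros of $\cD$, this is the familiar decimation.

\begin{proposition}\label{prop:regular}
Suppose $\cD\ne0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\Psi=\rho\,e(\theta)$ with $\rho,\theta\in\R$ and $\rho\ne0$, then
\[
m_N(\alpha,\beta,\lambda)=m_{N-1}\Bigl(3\alpha+\beta+3\theta,\ \alpha+3\beta-3\theta,\ 1+\frac{A-16z\cD}{16\rho}\Bigr).
\]
\item We have $\Psi=0$ if and only if $(\alpha,\lambda)$ is $(0,\frac32)$ or $(\frac12,\frac12)$. In that case $m_N(\alpha,\beta,\lambda)=\frac{3^N+3}2$.
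\end{enumerate}
\end{proposition}

\begin{proof}
Here $\delta=\ell=0$, so $m_N=\nu_{N-1}(4\gamma;s)$. Using $e(\pm2t_k)=e(\pm\beta)e(\mp t_k)$, we have
\[
\frac{64\cD}{d_k}=z^2+2z\,c(t_k)+4c(t_k)^2-3=z^2-1+\bigl(z+e(-\beta)\bigr)e(t_k)+\bigl(z+e(\beta)\bigr)e(-t_k).
\]
Multiply by $|w_k|^2=2+e(\alpha+t_k)+e(-\alpha-t_k)$ and reduce in the same way. The constant term is $2A$. The coefficient of $e(t_k)$ is
\[
e(\alpha)(z^2-1)+2\bigl(z+e(-\beta)\bigr)+e(-\alpha-\beta)\bigl(z+e(\beta)\bigr)=16\,e(\alpha)\Psi,
\]
and that of $e(-t_k)$ is its conjugate. Therefore
\begin{equation}\label{eq:sPsi}
s_k=\frac z2-\frac A{32\cD}-\frac{\re\bigl(\Psi e(u_k)\bigr)}{2\cD}.
\end{equation}
Part (i) is now \ref{N2} with $p=\frac z2-\frac A{32\cD}$, $r=\frac\rho{4\cD}$ and $\vartheta=u_0+\theta$.

For (ii), note that $1$, $e(t_k)$ and $e(-t_k)$ are linearly independent as functions of $k$. So by \eqref{eq:sPsi}, $\Psi=0$ if and only if the $s_k$ are all equal. This means that for some $\kappa\in\R$,
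\[
2+2c(\alpha+t_k)=\kappa\bigl(z-2c(t_k)\bigr),\qquad k=0,1,2.
\]
Comparing coefficients, this is equivalent to $\kappa=-e(\alpha)$ and $\kappa z=2$. Thus $\kappa=\pm1$ and $z=2\kappa$, which gives the two stated pairs. For them $s_k=\frac z2-\kappa=0$, so $m_N=\dim_{N-1}$.
\end{proof}

\subsection{Decimation under one constraint}

\begin{proof}[Proof of \ref{N3}]
Take fluxes $(0,\gamma)$ and $t=0$ on $G_n$, so that $u$ runs over the numbers $\frac{\gamma+k}3$. By Lemma \ref{lem:block}, the constraint $Q_0\varphi=0$ says that
\begin{equation}\label{eq:constraint}
f_u=-\bigl(1+e(-u)\bigr)g_u\qquad\text{for each }u.
\end{equation}
Substitute this into Lemma \ref{lem:block} for $t=\frac13$ and $t=\frac23$. The coefficient of $g_u$ factors as $(e(-t)-1)(1-e(t-u))$, and so has squared modulus $6(1-c(u-t))$. Hence
\[
H_s(\varphi)=2\sum_u\Bigl(s_1\bigl(1-c(u-\tfrac13)\bigr)+s_2\bigl(1-c(u-\tfrac23)\bigr)\Bigr)\|g_u\|^2.
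\]
If $u=\frac{\gamma+k}3\not\equiv\frac12$, then \eqref{eq:constraint} determines $g_u$, and the corresponding term is $s_k'\|f_u\|^2$. The value $u\equiv\frac12$ occurs exactly when $\gamma\equiv\frac12$. For it, \eqref{eq:constraint} imposes $f_u=0$ and leaves $g_u$ free, and the term is $(s_1+s_2)\|g_u\|^2$. Adding nullities gives \ref{N3}.
\end{proof}

\section{Recursive description of the spectrum}\label{sec:solution}

\subsection{The exceptional values}

\begin{proof}[Proof of Theorem \ref{thm:3}]
The cubic $z^3-3z-2c(\beta)$ has no triple zero, and has a double zero only for $(\beta,z)=(0,-1)$ and $(\frac12,1)$. By Proposition \ref{prop:dec}, case (a) is therefore the case $\ell=2$, and case (b) is the case $\ell\le1$.

If $\ell\le1$, then $\operatorname{codim}K_s=\ell\,3^{N-1}$ by Lemma \ref{lem:K}, and \eqref{eq:dec} gives (b).

If $\ell=2$, then $4\gamma\equiv4\alpha$, and the finite entry of \eqref{eq:s} is $s_*=\pm\frac16\bigl(1+4c(\alpha+\beta)\bigr)$. On $K_s$ we have $H_s(f)=s_*\sum_T\|f|_T\|^2$. So \eqref{eq:dec} and Lemma \ref{lem:K} give
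\[
m_N=\frac{3^{N-1}-3}2+[N=1\text{ or }4\alpha\equiv0]\,\bigl(1+[s_*=0]\bigr).
\]
Since $s_*\ne0$ when $4\alpha\equiv0$, this is (a).
\end{proof}

\subsection{Spectrum under half-integer fluxes}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Replacing $\omega$ by $-\omega$ adds $\frac12$ to both fluxes and replaces $\cL_N$ by $2-\cL_N$. This exchanges the two columns of each table, so we may take $\beta=0$. With $\epsilon=e(\alpha)=\pm1$,
\[
64\cD=(z-2)(z+1)^2,\qquad16\Psi=(z+1)(z+2\epsilon),\qquad A=(z+1)(z-1+\epsilon).
\]
For non-exceptional $\lambda$, Proposition \ref{prop:regular}(i) with $\rho=\Psi$ and $\theta=0$ becomes
\begin{equation}\label{eq:half}
m_N(\alpha,0,\lambda)=m_{N-1}\bigl(\alpha,\alpha,R_{\alpha,0}(\lambda)\bigr).
\end{equation}
The exceptional values are as follows.
\begin{itemize}
\item For $\lambda=\frac54$ and either $\alpha$, Theorem \ref{thm:3}(a) gives $m_N=M_{N-1}^-$.
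\item For $\lambda=\frac32$ and $\alpha=0$, Proposition \ref{prop:regular}(ii) gives $m_N=M_N^+$.
\item For $\lambda=\frac12$ and $\alpha=0$, we have $\delta=0$ and $s=(\infty,\frac23,\frac23)$. The form $H_s$ is positive definite on $K_s$, so $m_N=0$.
\item For $\lambda=\frac12$ and $\alpha=\frac12$, we have $\delta=1$ and $s=(1,0,0)$. The kernel of $H_s$ is $K_{(\infty,0,0)}$, of codimension $3^{N-1}$. So $m_N=\dim_{N-1}=M_N^+$.
\end{itemize}

The left table holds for $N=0$, since $\cL_0^{(0,0)}$ has eigenvalues $0,\frac32,\frac32$. We have $R_{0,0}^{-1}(0)=\{0,\frac54\}$ and $R_{0,0}^{-1}(\frac32)=\{\frac34,\frac12\}$. As $R_{0,0}(\frac32)<0$, no other eigenvalue has an exceptional preimage. The left table now follows by induction from \eqref{eq:half} and the list above.

Likewise $R_{\frac12,0}^{-1}(2)=\{1,\frac54\}$ and $R_{\frac12,0}^{-1}(\frac12)=\{\frac74,\frac12\}$ contain both exceptional values for $\alpha=\frac12$. One application of \eqref{eq:half} to the column $(\frac12,\frac12)$ gives the right table. At each step the two preimages are real and distinct, because $\max R_{0,0}=\frac{25}{16}>\frac32$ and $\max R_{\frac12,0}=\frac{33}{16}>2$.
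\end{proof}

\subsection{Spectrum under all other fluxes}

\begin{proof}[Proof of Theorem \ref{thm:2}]
If $\lambda\in S_3$, then $z=\pm2$ and $\beta\notin\{0,\frac12\}$, so $64\cD=\pm2-2c(\beta)\ne0$. By Proposition \ref{prop:regular}(ii), $S_3$ is thus exactly the set where $\Psi=0\ne\cD$, and the multiplicity there is $\frac{3^N+3}2$. Where $\cD\Psi\ne0$, apply Proposition \ref{prop:regular}(i) with $\rho=|\Psi|$. The remaining values of $\lambda$ are the zeros of $\cD$, to which Theorem \ref{thm:3} applies.
\end{proof}

\subsection{Comparison with the formulas of Chen and Guo}\label{sec:compare}

The proofs are now complete. It remains to explain how Theorem \ref{thm:3} differs from \cite{CG}. Let $\lambda$ be a zero of $\cD$ of order $\mu=\delta+\ell$.

Suppose first that $\ell\ge1$. Put $m'=m_{N-1}(\mathcal{U}(\alpha,\beta,\lambda))$, where $\mathcal{U}$ is read as a one-sided limit if $\Psi=0$. The values offered for $m_N$ in \cite[Propositions 4.5(G2) and 4.9(II.2)]{CG} are
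\begin{equation}\label{eq:CG}
\mu3^{N-1}-\dim_{N-1}+m',\qquad\mu3^{N-1}-\dim_{N-1}+2m',\qquad m'.
\end{equation}
Write $s(x)$ for the triple \eqref{eq:s} at spectral parameter $x$. As $x\to\lambda$, the triple $(x-\lambda)s(x)$ tends to a nonconstant triple $s^*$, with $s_k^*=|w_k|^2/4>0$ where $s_k=\infty$, and $s_k^*=0$ elsewhere. The parameters in \ref{N2} therefore have one-sided limits with $r\neq0$, and $m'=\nu_{N-1}(4\gamma;s^*)=\dim K_s$. So \eqref{eq:dec} reads
\[
m_N=\mu3^{N-1}-\dim_{N-1}+m'+\nu,\qquad\text{where }0\le\nu=\nu_{N-1}(4\gamma;s)\le m'.
\]
The first two values in \eqref{eq:CG} are the extreme cases $\nu=0$ and $\nu=m'$. For $\ell=2$ and $N\ge2$ we found $\nu=0$, which confirms the formula of \cite{CG} at these double zeros. For $\ell=1$, intermediate values occur.

\begin{example}
Let $\alpha=\beta=\frac14$ and $\lambda=1$. Then $\Psi=-\frac14$, $\delta=0$ and $s=(\frac1{\sqrt3},-\frac1{\sqrt3},\infty)$. By \ref{N1} and \ref{N3}, we have $m_N=y_{N-2}$ for $N\ge2$, where $y_n=\nu_n\bigl(0;(0,-\sqrt3,\sqrt3)\bigr)$. Rule \ref{N2} with $(p,r,\vartheta)=(0,1,\frac34)$ gives $y_n=m_n(\frac14,\frac34,1)$. At the latter point $\delta=1$, and \eqref{eq:s} is again $(0,-\sqrt3,\sqrt3)$. Hence $y_n=3^{n-1}+y_{n-1}$ with $y_0=1$, and
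\[
m_N(\tfrac14,\tfrac14,1)=\frac{3^{N-2}+1}2\qquad(N\ge2).
\]
Since $\mu=1$ and $m'=\frac{3^{N-1}+3}2$, the list \eqref{eq:CG} contains only $0$ and $\frac{3^{N-1}+3}2$.
\end{example}

The discrepancy arises because the resolvent limits in \cite[\S2]{CG} are evaluated with the reduced operator held fixed, although its fluxes vary with the spectral parameter.

Now suppose that $\ell=0$, so that $\delta=1$. Outside the half-integer fluxes this is Case III of \cite{CG}. There it is stated that $\lambda=1+\frac12c(\alpha)$ is neither a zero of $\cD$ nor an eigenvalue \cite[Propositions 4.3 and 4.8]{CG}. In fact it is both.

\begin{example}
Let $3\alpha+\beta\equiv\frac12$, for instance $\alpha=\beta=\frac18$. In one block choose $g_\Lambda\ne0$ with $U_\Lambda g_\Lambda=-g_\Lambda$, and let $\varphi$ vanish off the three midpoints of that block. The two contributions at each corner cancel, and \eqref{eq:three} shows that $\varphi$ is an eigenfunction with eigenvalue $1+\frac12c(\alpha)$. This eigenvalue therefore has multiplicity at least $3^{N-1}$.
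\end{example}

\section{Open questions}

We have dealt only with the finite graphs $G_N$, and not with the conjecture of \cite{CG} relating the spectrum of the infinite gasket to the Julia set of $\mathcal{U}$. Rule \ref{N3} continues the recursion through singular points of the decimation, so the triples $s$ may be convenient coordinates for that problem. A more modest question is to describe in closed form the fluxes for which a simple zero of $\cD$ is an eigenvalue at every large level.

\end{document}
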